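\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Maximum Force: black holes with and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove maximum force bounds for stationary black holes that may be distorted, charged, rotating and surrounded by any matter obeying the weak energy condition, with a zero or positive cosmological constant. They follow from one inequality, $2\kappa r+\Lambda r^{2}\leq Y$, between the surface gravity and the area radius of the horizon, where $Y\leq 1$ is an explicit function of the dimensionless charge and angular momentum. When $\Lambda>0$, time is normalised at the cosmological horizon, which must exceed a minimum size. The limits $c^{4}/4G$ and $c^{4}/9G$, which Barrow and Gibbons obtained from the Schwarzschild and Kottler metrics, become $Y^{2}c^{4}/4G$ and $Y^{2}c^{4}/9G$, and only the Schwarzschild black hole attains $c^{4}/4G$. For $\Lambda=0$ the inequality sharpens Visser's conjectured bound on the Hawking temperature, and establishes it without the global coordinate assumption made in earlier work. We also give a version in higher dimensions.
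\end{abstract}

\section{Introduction}

Gibbons (2002) and Schiller (2003) proposed that general relativity admits no force or tension greater than
\begin{equation}
F_{\max}=\frac{c^{4}}{4G}.  \label{fmax}
\end{equation}
Barrow and Gibbons (2014) used the Kottler (Schwarzschild-de Sitter) metric to ask how a cosmological constant, $\Lambda>0$, changes this limit. A Kottler black hole of mass $M$ and horizon radius $r$ has surface gravity
\begin{equation}
\kappa=\frac{GM}{r^{2}}-\frac{\Lambda c^{2}r}{3},  \label{mass}
\end{equation}
and the net force and the cosmic repulsion at its horizon are
\begin{equation}
F=M\kappa ,\qquad F_{\Lambda}=\frac{1}{3}M\Lambda c^{2}r.  \label{forces}
\end{equation}
The first equals $F_{\max}$ when $\Lambda=0$, and Barrow and Gibbons showed that the second is less than $c^{4}/9G$.

These are properties of one family of spherical vacuum metrics. However, every stationary horizon has a surface gravity, $\kappa$, and an area, $A=4\pi r^{2}$, so we may take (\ref{mass}) and (\ref{forces}) as general definitions of $M$, $F$ and $F_{\Lambda}$. For $\Lambda=0$ this makes $M$ the Komar integral of the horizon generator; a larger mass is treated in section 3.3. We set $G=c=1$, except when quoting force bounds, and measure the total electric and magnetic charge, $Q$, and the angular momentum, $J$, of the horizon by $q=Q^{2}/r^{2}$ and $j=8\pi J/A$. Our main result is
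\begin{equation}
2\kappa r+\Lambda r^{2}\leq Y\equiv 2+q-\sqrt{(1+2q)^{2}+3j^{2}},  \label{main}
\end{equation}
under the conditions set out in section 1.2. Note that $Y\leq 1-q\leq 1$. It will follow that $F\leq Y^{2}c^{4}/4G$ and $F_{\Lambda}<Y^{2}c^{4}/9G$.

\subsection{Earlier bounds}

The conjecture (\ref{fmax}) cannot hold for every quantity that might be called a force, since fluid spheres provide counterexamples (Jowsey and Visser, 2021). Restricted versions have been derived for spherical horizonless bodies (Hod, 2026, Guha, 2026). For black holes, the discussion has relied on particular exact solutions (Barrow, 2020, Barrow and Dadhich, 2020, Faraoni, 2021, Dadhich, 2022).

The work closest to ours concerns the Hawking temperature. For $\Lambda=0$, Visser (1992) proved that static spherical black holes surrounded by matter obey $2\kappa r\leq 1-q$ (see also Hayward, 1998). He conjectured that
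\begin{equation}
2\kappa r\leq 1  \label{visser}
\end{equation}
for all stationary black holes satisfying the dominant energy condition. Yang (2020) derived (\ref{visser}) from the weak energy condition for static black holes, and for axisymmetric ones with a $t$-$\phi$ reflection symmetry. He assumed that a single Bondi-Sachs chart, in which the horizon has constant radius, covers the whole exterior, and he pointed out that he could not prove this. Such a chart requires that the light rays leaving a cross-section of the horizon never cross or focus, although lensing by the surrounding matter tends to make them do so. We allow caustics, and need no reflection symmetry.

For $\Lambda>0$, Borghini and Mazzieri (2017) related horizon areas to surface gravities, differently normalised, in static vacuum solutions. There are also inequalities between $A$, $J$, $Q$ and $\Lambda$ for stable horizons (Hayward et al, 1994, Hennig et al, 2010, Simon, 2012, Gabach Cl\'{e}ment et al, 2015, Bryden and Khuri, 2016). The strongest of them reads $\Lambda r^{2}\leq Y$ in our notation, and gives no information about $\kappa$. Inequality (\ref{main}) says that the margin by which it holds is at least $2\kappa r$. We know of no earlier general upper bound on $\kappa$ that improves with $J$, or that applies to non-spherical matter when $\Lambda>0$.

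\subsection{Stationary black holes}

We consider smooth solutions of $G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}$, with $\Lambda\geq 0$ and signature $(-+++)$, that have the following properties.

(i) The tensor $T_{\mu\nu}$ is the sum of the stress tensor of a Maxwell field, which shares the symmetries of the metric and may be zero, and a part obeying the weak energy condition.

(ii) The exterior region, with its boundary attached, is $\mathcal{M}=\mathbb{R}\times\Sigma$, where $\Sigma$ is a compact, connected, orientable 3-manifold with boundary. A metric $\tilde{g}=\Xi^{2}g$ is smooth and Lorentzian up to the boundary. Both $\tilde{g}$ and the smooth function $\Xi$ are invariant under $\xi=\partial/\partial t$, where $t\in\mathbb{R}$ increases to the future. The slices of constant $t$ are spacelike and the boundary components are null.

(iii) One future boundary component, $\mathcal{H}$, is a Killing horizon with generator $\chi$, and $\nabla_{\chi}\chi=\kappa\chi$ there for a constant $\kappa>0$. Either $\chi=\xi$, or $\chi=\xi+\Omega_{H}\eta$, where $\Omega_{H}$ is constant and $\eta$ is an axial Killing vector that has period $2\pi$, commutes with $\xi$ and is tangent to the slices. In the first case no spatial symmetry is needed, and if there is no axial symmetry we put $j=0$ in (\ref{main}).

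(iv) One past boundary component, $\mathcal{C}=\mathbb{R}\times C$, is generated by $\xi$, and a signal can be sent to $\mathcal{H}$ from each of its generators. If $\Lambda=0$, it is past null infinity: $\Xi>0$ elsewhere, while $\Xi=0$ and $\tilde{\nabla}^{\mu}\Xi=-\xi^{\mu}$ on $\mathcal{C}$, and $C$ is a unit sphere. This is the usual normalisation of $\xi$ at infinity. If $\Lambda>0$, then $\Xi=1$ and $\mathcal{C}$ is the cosmological horizon, on which $\nabla_{\xi}\xi=-\kappa_{C}\xi$ for a constant $\kappa_{C}>0$. We write $4\pi r_{C}^{2}$ for its area and $Q_{C}$ for its charge, put $q_{C}=Q_{C}^{2}/r_{C}^{2}$, and require that
\begin{equation}
\Lambda r_{C}^{2}+q_{C}>1.  \label{large}
\end{equation}
The unit of time is then fixed by
\begin{equation}
2\kappa_{C}r_{C}=\Lambda r_{C}^{2}+q_{C}-1.  \label{norm}
\end{equation}

Further boundary components are allowed, so $\mathcal{H}$ may be one of several black holes. The non-degenerate Kerr-Newman and Kottler metrics satisfy (i)-(iv). Condition (\ref{large}) holds whenever the cosmological horizon has more than a third of its area in de Sitter space. Some convention such as (\ref{norm}) is unavoidable when there is no infinity, and this one returns the standard time coordinate of the Kottler metric and of its charged version. Equation (\ref{ratio}) below is independent of the convention.

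We shall prove that \emph{(\ref{main}) holds under conditions (i)-(iv), and that $2\kappa r+\Lambda r^{2}=1$ if and only if the exterior is that of Schwarzschild or Kottler.} The plan is to find a cross-section of $\mathcal{H}$ from which light rays, traced outwards into the past, start with a constant expansion $\theta_{0}$. The field equations on the horizon limit $\kappa\theta_{0}$ from above. The rays must spread enough to reach every generator of $\mathcal{C}$, and this limits $\theta_{0}$ from below.

\section{The effect of matter and rotation}

Suppose that a tensor $T$ obeys the weak energy condition and that $T(\ell,\ell)=0$ for a null vector $\ell$. Let $n$ be null with $g(\ell,n)=-1$, and let $e$ be a unit vector orthogonal to both. Evaluating $T$ on the timelike vectors $\ell+sn$ for small $s>0$, and on the null vectors $\ell+se+\frac{1}{2}s^{2}n$ for small $s$ of either sign, gives
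\begin{equation}
T(\ell,n)\geq 0,\qquad T(\ell,e)=0,\qquad T(\ell,n)+T(e,e)\geq 0.  \label{wec}
\end{equation}
The first of these was also used by Yang (2020).

\subsection{A preferred cross-section}

On a Killing horizon, a one-form $\omega$ is defined by $\nabla_{X}\chi=\omega(X)\chi$ for tangent vectors $X$. Take a smooth cross-section, with metric $\gamma$, covariant derivative $D$, Laplacian $D^{2}$ and Gauss curvature $K$. Let $k$ be its past-directed null normal with $g(k,\chi)=1$, let $\theta$ be the expansion of $k$, and put $\varepsilon=-T(\chi,k)$. The standard identity relating these quantities (Ashtekar et al, 2002, Mars, 2012) is
\begin{equation}
\kappa\theta=K-\Lambda-8\pi\varepsilon-D\cdot\omega-|\omega|^{2},  \label{identity}
\end{equation}
with $\omega$ restricted to the section. It is local, and holds for either sign of the constant $\kappa$.

The Raychaudhuri equation gives $T(\chi,\chi)=0$ on the horizon, so both parts of $T$ in (i) vanish on $(\chi,\chi)$. Applying (\ref{wec}) to the non-Maxwell part, we have
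\begin{equation}
8\pi\varepsilon\geq E^{2}+B^{2},  \label{em}
\end{equation}
where $E$ and $B$ are the normal electric and magnetic fields. Since $4\pi Q=|\int(E+iB)\,dA|$, the Cauchy-Schwarz inequality gives
\begin{equation}
\int 8\pi\varepsilon\,dA\geq 4\pi q.  \label{charge}
\end{equation}

The quantities $\gamma$, $\varepsilon$, $E$ and $B$ depend only on the generator, and not on the choice of section. This is because all fields are invariant under $\chi$, while $g$, $T$, the Maxwell tensor and its dual all vanish on $(\chi,X)$ for tangent $X$. On the other hand, $\omega(\chi)=\kappa$. So, if the section $t=0$ carries the form $\omega_{0}$, and each of its points is moved by a Killing parameter $f$ along $\chi$, the new section carries
\begin{equation}
\omega=\omega_{0}+\kappa\,df.  \label{shift}
\end{equation}
Equations (\ref{identity})-(\ref{shift}) apply equally to the cosmological horizon, with $\xi$, $-\kappa_{C}$ and $q_{C}$ in place of $\chi$, $\kappa$ and $q$.

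Now put $\psi=e^{\kappa f}$ on $\mathcal{H}$. Then (\ref{identity}) becomes $\kappa\theta=L\psi/\psi$, where
\begin{equation}
L=-D^{2}-2\omega_{0}\cdot D+K-\Lambda-8\pi\varepsilon-D\cdot\omega_{0}-|\omega_{0}|^{2}
\end{equation}
is the stability operator of the horizon. On a closed connected manifold, any operator of this form has a real principal eigenvalue with a positive eigenfunction that is unique up to scale (Andersson et al, 2008). We choose $\psi$ to be this eigenfunction. We then have a section, $S$, on which $\theta$ is a constant, $\theta_{0}$, and the eigenvalue is $\kappa\theta_{0}$. By uniqueness, $S$ is invariant under $\eta$ when there is an axial symmetry, so in every case it is the graph $t=f$. These sections are known from the work of Mars (2012) and from a result of Reiris reported by Jaramillo (2013).

\subsection{Charge and angular momentum}

We show next that, if $\theta_{0}>0$, then
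\begin{equation}
\nu\equiv(\kappa\theta_{0}+\Lambda)r^{2}\leq Y.  \label{upper}
\end{equation}
This is the inequality of Bryden and Khuri (2016) with the eigenvalue added to $\Lambda$, a substitution noticed by Simon (2012) for the area-charge inequality. We include a short direct proof.

Integrating (\ref{identity}) over $S$ gives
\begin{equation}
4\pi\nu=\int K\,dA-\int\left(8\pi\varepsilon+|\omega|^{2}\right)dA.  \label{gb}
\end{equation}
Since $\nu>0$, the Gauss-Bonnet theorem shows that $S$ is a sphere, and (\ref{charge}) gives $\nu\leq 1-q$. This is (\ref{upper}) for $j=0$.

With axial symmetry, we can write
\begin{equation}
\gamma=r^{2}\left(\frac{du^{2}}{P(u)}+P(u)\,d\phi^{2}\right),\qquad -1\leq u\leq 1,
\end{equation}
where $P(\pm 1)=0$, $P'(\pm 1)=\mp 2$ and $r^{2}K=-P''/2$. Define a complex potential by $z'=r(E+iB)$ and $z(1)=-z(-1)=z_{0}$, so that $|z_{0}|^{2}=q$. The angular momentum of the horizon, including its Maxwell part (Bryden and Khuri, 2016), is given by
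\begin{equation}
j=\frac{1}{2}\int_{-1}^{1}\left(\omega_{\phi}+\operatorname{Im}(\bar{z}z')\right)du.  \label{j}
\end{equation}
Other orientation conventions reverse $j$ or conjugate $z$, and neither affects the argument. From (\ref{identity}) and (\ref{em}),
\begin{equation}
\nu\leq-\frac{P''}{2}-(P\omega_{u})'-P\omega_{u}^{2}-\frac{\omega_{\phi}^{2}}{P}-|z'|^{2}.
\end{equation}
Multiply by $\Gamma=1+\beta^{2}u^{2}$, where $\beta$ is any real number, and integrate by parts, noting that $P\omega_{u}$ vanishes at the poles. Since $\Gamma'\omega_{u}-\Gamma\omega_{u}^{2}\leq(\Gamma')^{2}/4\Gamma$ and $(\Gamma')^{2}/4\Gamma-\Gamma''/2=-\beta^{2}/\Gamma$, we find
\begin{equation}
2\nu\left(1+\frac{\beta^{2}}{3}\right)\leq 2(1+\beta^{2})-\int_{-1}^{1}\left(\frac{\beta^{2}P}{\Gamma}+\frac{\Gamma\omega_{\phi}^{2}}{P}+\Gamma|z'|^{2}\right)du.  \label{weighted}
\end{equation}
The first two terms of the integrand add to at least $2\beta\omega_{\phi}$. For the third, we use
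\begin{equation}
\Gamma|z'|^{2}=\left|\big((1-i\beta u)z\big)'\right|^{2}+2\beta\operatorname{Im}(\bar{z}z')-\beta^{2}\left(u|z|^{2}\right)'.
\end{equation}
The function $(1-i\beta u)z$ changes by $2z_{0}$ between the poles, so the first term on the right integrates to at least $2q$. The last term integrates to $-2\beta^{2}q$. Hence (\ref{weighted}) gives
\begin{equation}
(1-q-\nu)-2j\beta+\left(1+q-\frac{\nu}{3}\right)\beta^{2}\geq 0
\end{equation}
for all $\beta$, and therefore
\begin{equation}
j^{2}\leq(1-q-\nu)\left(1+q-\frac{\nu}{3}\right).  \label{disc}
\end{equation}
This is the same as $(2+q-\nu)^{2}\geq(1+2q)^{2}+3j^{2}$. Since $\nu\leq 1-q$, taking the square root gives (\ref{upper}).

It remains to prove the lower bound
\begin{equation}
\theta_{0}\geq\frac{2}{r},  \label{lower}
\end{equation}
for then $\theta_{0}>0$, and (\ref{upper}) yields (\ref{main}).

\subsection{Light rays}

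In order to use standard causality theory, attach a half-cylinder to each boundary component of $\Sigma$. Extend the lapse, shift and spatial metric of $\tilde{g}$ smoothly and independently of $t$, so that $\tilde{g}$ is a product far along each cylinder. The extended spacetime is globally hyperbolic, and no field equations are needed in the added parts. Each boundary component of $\mathcal{M}$ is now a separating null hypersurface, which causal curves can cross in only one direction. A causal curve with both ends in $\mathcal{M}$ therefore stays in $\mathcal{M}$.

The causal past $J^{-}(S)$ is closed, because $S$ is compact, and $t$ is bounded above on it. It meets every generator of $\mathcal{C}$, since the signal in (iv) can be translated in time until it ends on $S$. So, for each $y\in C$, there is a last point $p_{y}=(w(y),y)$ from which a signal can reach $S$.

The point $p_{y}$ is not in the open set $I^{-}(S)$. Any causal curve from $p_{y}$ to $S$ is therefore a null geodesic orthogonal to $S$, with no focal point of $S$ between its ends (O'Neill, 1983, chap. 10). A null geodesic tangent to a boundary component is one of its generators and never leaves it. Hence this geodesic meets the boundary only at its two ends, and transversally. It is thus one of the geodesics that leave $S$ along $k$, which we call rays. Earlier points of the generator through $p_{y}$ are joined to $S$ by a broken null geodesic, and so lie in $I^{-}(S)$. It follows that the subset $\{t<w\}$ of $\mathcal{C}$ is open and the subset $\{t\leq w\}$ is closed, so $w$ is continuous.

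Let $Z$ be the set of points of $S$ whose rays meet the graph of $w$. The graph is compact, and the rays, parametrised by $t$, depend continuously on their starting points, so $Z$ is compact. By transversality, the map $\Phi$ that sends $x\in S$ to the generator of $\mathcal{C}$ met by its ray is smooth near $Z$. We have shown that
\begin{equation}
\Phi(Z)=C.  \label{onto}
\end{equation}
Rays that start outside $Z$ may focus or be captured, and we make no use of them.

Along a ray from $Z$, let $\lambda$ be the affine parameter of $g$, with $k=d/d\lambda$ and $\lambda=0$ on $S$. Since $\eta$, if present, is tangent to $S$, we have $g(k,\eta)=0$. The conserved energy of every ray is therefore
\begin{equation}
g(k,\xi)=g(k,\chi)=1.  \label{energy}
\end{equation}
Let $a^{2}(\lambda)$ be the factor by which the area of a thin bundle of rays has grown. Then $a>0$ before the ray arrives at $\mathcal{C}$, and the expansion is $2\dot{a}/a$, where a dot denotes $d/d\lambda$. The Raychaudhuri equation, with shear $\sigma$, reads
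\begin{equation}
\ddot{a}=-\frac{1}{2}\left(|\sigma|^{2}+8\pi T(k,k)\right)a\leq 0,\qquad a(0)=1,\qquad\dot{a}(0)=\frac{\theta_{0}}{2}.  \label{ray}
\end{equation}
The area element of a section of a null hypersurface at a point does not depend on how the section is tilted there. Applying this to the bundle of rays and to $\mathcal{C}$, we see that the Jacobian of $\Phi$ is
\begin{equation}
\operatorname{Jac}\Phi=\lim\Xi^{2}a^{2},  \label{jac}
\end{equation}
the limit being taken at the end of the ray.

\subsection{Asymptotically flat black holes}

Let $\Lambda=0$. The vector $\tilde{k}=\Xi^{-2}k$ is an affine tangent for $\tilde{g}$, and so is regular at $\mathcal{C}$. By (iv) and (\ref{energy}),
\begin{equation}
\frac{d}{d\lambda}\,\Xi^{-1}=-\tilde{k}(\Xi)\rightarrow\tilde{g}(\tilde{k},\xi)=1
\end{equation}
at the end of the ray, so $\lambda\rightarrow\infty$ and $\lambda\Xi\rightarrow 1$. From (\ref{ray}) we have $0<a\leq 1+\theta_{0}\lambda/2$ for all $\lambda\geq 0$. Hence $\theta_{0}\geq 0$, and $\operatorname{Jac}\Phi\leq\theta_{0}^{2}/4$ on $Z$. The area formula and (\ref{onto}) now give
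\begin{equation}
4\pi\leq\int_{Z}\operatorname{Jac}\Phi\,dA\leq\frac{1}{4}\theta_{0}^{2}A.  \label{willmore}
\end{equation}
This is (\ref{lower}), so (\ref{main}) is proved for $\Lambda=0$, and with it Visser's inequality (\ref{visser}). Equation (\ref{willmore}) is a null counterpart of the Willmore inequalities for manifolds of non-negative Ricci curvature (Agostiniani et al, 2020, Wang, 2023) and for substatic manifolds (Borghini and Fogagnolo, 2023). The method of following normal geodesics as far as their cut points goes back to Heintze and Karcher (1978).

Every non-degenerate Reissner-Nordstr\"{o}m black hole gives equality in (\ref{main}). For the Kerr metric, $2\kappa r=(1-j^{2})/\sqrt{1+j^{2}}$, and so
\begin{equation}
\frac{Y}{2\kappa r}=\frac{3\sqrt{1+j^{2}}}{2+\sqrt{1+3j^{2}}}.  \label{kerr}
\end{equation}
This ratio is $1+O(j^{4})$ for slow rotation, and rises only to $3\sqrt{2}/4\approx 1.061$ in the extreme limit. Thus no arrangement of matter allowed by (i)-(iv) can make a black hole more than $6.1$ per cent hotter than the Kerr black hole of the same area and angular momentum. The bound $Y$ vanishes precisely on the extreme Kerr-Newman curve, $q^{2}+j^{2}=1$.

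\subsection{Higher dimensions}

Barrow and Gibbons conjectured that, in $N$ space dimensions, the bounded quantity is a mass times the $(N-2)$th power of an acceleration. Take $\Lambda=0$ and conditions (i)-(iv), with $\Sigma$ of dimension $N\geq 3$ and with $\Omega_{H}\eta$ replaced by any constant combination of commuting axial Killing vectors. Write $A=\Omega_{N-1}r^{N-1}$, where $\Omega_{N-1}$ is the area of the unit sphere.

Equation (\ref{identity}) holds with $K$ replaced by half the scalar curvature of $\gamma$. The section $S$ is constructed as before, and integration gives $\kappa\theta_{0}\leq\bar{R}/2$, where $\bar{R}$ is the mean scalar curvature of $S$. If the area of a bundle of rays grows by the factor $a^{N-1}$, then $a$ is again concave, with $\dot{a}(0)=\theta_{0}/(N-1)$. So $\theta_{0}\geq 0$, and (\ref{willmore}) becomes $\Omega_{N-1}\leq[\theta_{0}/(N-1)]^{N-1}A$, or $\theta_{0}\geq(N-1)/r$. Therefore
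\begin{equation}
2\kappa r\leq(N-2)\,\mathcal{R},\qquad\mathcal{R}\equiv\frac{\bar{R}r^{2}}{(N-1)(N-2)}.
\end{equation}
With the Komar mass of the horizon generator, $M=(N-1)\kappa A/[8\pi(N-2)]$, we obtain
\begin{equation}
M\kappa^{N-2}\leq\frac{(N-1)\Omega_{N-1}}{16\pi}\left(\frac{N-2}{2}\right)^{N-2}\frac{c^{2(N-1)}}{G}\,\mathcal{R}^{N-1}.  \label{higher}
\end{equation}
The coefficient of $\mathcal{R}^{N-1}$ is the value that Barrow and Gibbons computed for the Schwarzschild metric. It is thus an upper bound whenever $\mathcal{R}\leq 1$, a condition similar to one suggested by Yang (2020). By Bishop's volume comparison theorem, this includes every horizon whose metric is Einstein.

The factor $\mathcal{R}^{N-1}$ cannot be replaced by a constant when $N\geq 5$. A Myers-Perry black hole with radial parameter $r_{0}$ and a single spin parameter $b$ has $A=\Omega_{N-1}r_{0}^{N-3}(r_{0}^{2}+b^{2})$ and $\kappa>(N-4)/2r_{0}$ (Emparan and Reall, 2008). So $M\kappa^{N-2}$, which is proportional to $\kappa^{N-1}A$, diverges as $b/r_{0}\rightarrow\infty$.

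\section{The role of the cosmological horizon}

We return to $N=3$. When $\Lambda>0$ the rays end after a finite affine length, and we need another way to show that they diverge. We shall apply (\ref{identity}) a second time, to the section $t=w(y)$ of the cosmological horizon. This section generally has creases, where rays from different parts of $S$ arrive together, but they turn out to contribute with a favourable sign.

\subsection{A relation between the two horizons}

First, $w$ is smooth almost everywhere. By Sard's theorem, the images of the critical points of $\Phi$ in $Z$ form a closed set of measure zero. A point $y$ outside this set has finitely many preimages, $x_{1},\ldots,x_{m}$, in $Z$. The rays starting near $x_{i}$ trace out a smooth local section $t=w_{i}$ of $\mathcal{C}$, to which they are normal. Each $w_{i}\leq w$, and the compactness of $Z$ gives $w=\max_{i}w_{i}$ near $y$. The differentials $dw_{i}(y)$ are distinct, because the tangent plane of a section determines the transverse null normal, and hence the ray. So, near $y$, the $w_{i}$ agree with one another only along finitely many curves. It follows that there is an open set $C_{0}\subset C$, of full measure, on which $w$ is smooth and $\Phi|_{Z}$ has a single-valued smooth inverse.

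Second, $w$ is semiconvex, by the argument used for event horizons by Chru\'{s}ciel et al (2001). For $x\in Z$ and $y=\Phi(x)$, let $p'$ be the point on the ray at time $w(y)+\delta$. Since $Z$ is compact, one small $\delta>0$ ensures that $p'$ always lies between $p_{y}$ and $S$, and that its past light cone is smooth near $p_{y}$. By (\ref{energy}), this cone cuts $\mathcal{C}$ in the graph of a smooth function near $y$, whose first and second derivatives are bounded uniformly in $x$. The cone lies in $J^{-}(S)$, so the function touches $w$ from below at $y$. A continuous function with such lower supports is locally the sum of a convex function and a smooth one. Hence $w$ is Lipschitz, and the distribution $D^{2}w+b_{0}$ is a non-negative measure for some constant $b_{0}$. Its total mass is $b_{0}A_{C}$, where $A_{C}=4\pi r_{C}^{2}$. Its mass on $C_{0}$ can be no greater, and $C_{0}$ has area $A_{C}$, so
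\begin{equation}
\int_{C_{0}}D^{2}w\,dA\leq 0.  \label{crease}
\end{equation}

Over $C_{0}$, equation (\ref{energy}) says that the rays arrive with just the normalisation used in (\ref{identity}). Their expansion on arrival, $\theta_{1}$, therefore obeys
\begin{equation}
\kappa_{C}\theta_{1}=\Lambda+8\pi\varepsilon-K+D\cdot\omega_{0}-\kappa_{C}D^{2}w+|\omega_{0}-\kappa_{C}\,dw|^{2},
\end{equation}
where all quantities now refer to $\mathcal{C}$. We integrate, and use (\ref{charge}), (\ref{crease}), $\int K\,dA\leq 4\pi$ and (\ref{norm}), to find
\begin{equation}
\int_{C_{0}}\theta_{1}\,dA\geq\frac{4\pi}{\kappa_{C}}\left(\Lambda r_{C}^{2}+q_{C}-1\right)=8\pi r_{C}.  \label{outer}
\end{equation}
On the other hand, (\ref{ray}) gives $\theta_{1}\leq\theta_{0}/a_{1}$, where $a_{1}>0$ is the value of $a$ on arrival. Hence $\theta_{0}>0$. By (\ref{jac}), $\int_{C_{0}}a_{1}^{-2}dA$ is the area of $Z\cap\Phi^{-1}(C_{0})$, which is at most $A$. The Cauchy-Schwarz inequality then gives
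\begin{equation}
8\pi r_{C}\leq\int_{C_{0}}\theta_{1}\,dA\leq\theta_{0}\int_{C_{0}}\frac{dA}{a_{1}}\leq\theta_{0}\sqrt{A_{C}A}=4\pi\theta_{0}rr_{C}.  \label{chain}
\end{equation}
This is (\ref{lower}) again, and completes the proof of (\ref{main}). In a form that is unchanged by rescaling $t$, the result is
\begin{equation}
\frac{\kappa}{\kappa_{C}}\leq\frac{r_{C}}{r}\,\frac{Y-\Lambda r^{2}}{\Lambda r_{C}^{2}+q_{C}-1}.  \label{ratio}
\end{equation}
Every non-degenerate Kottler or Reissner-Nordstr\"{o}m-de Sitter black hole gives equality.

\subsection{Schwarzschild and Kottler black holes}

These metrics have $2\kappa r+\Lambda r^{2}=1$. Conversely, suppose that this equation holds, with $\Lambda\geq 0$. Then (\ref{upper}) and (\ref{lower}) force $\nu=1$ and $\theta_{0}=2/r$. By (\ref{gb}), $\varepsilon$ and $\omega$ vanish on $S$, and (\ref{identity}) gives $K=1/r^{2}$. So $S$ is a round sphere.

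Equality also holds throughout (\ref{willmore}) or (\ref{chain}). The closed set $Z$ therefore has full measure, and is the whole of $S$. Moreover, on almost every ray the non-increasing function $\dot{a}$ has the same limit at the end as at the start. By (\ref{ray}) and continuity, every ray has
\begin{equation}
a=1+\frac{\lambda}{r},\qquad\sigma=0,\qquad T(k,k)=0.  \label{rigid}
\end{equation}
The rays then form an immersed null hypersurface, $S\times[0,1]$, which is transverse to $\xi$ by (\ref{energy}). Its projection to $\Sigma$ is a local diffeomorphism that takes boundary to boundary, and so is a covering. It is one-to-one over the horizon, and hence a diffeomorphism. The hypersurface is invariant under $\eta$, if present, so its translates along $\chi$ foliate $\mathcal{M}$. With $\chi=\partial/\partial v$ and $\rho=r+\lambda$, the whole exterior has the metric
\begin{equation}
ds^{2}=-W\,dv^{2}+2\,dv\,d\rho+\rho^{2}h_{ab}(dx^{a}+U^{a}dv)(dx^{b}+U^{b}dv),
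\end{equation}
where $h_{ab}$ is the metric of the unit sphere. At $\rho=r$ we have $W=U^{a}=0$, and also $\partial_{\rho}U^{a}=0$ because $\omega=0$.

We now apply (\ref{wec}) with $\ell=-k$, taking $n$ to be the other null normal to the spheres of constant $v$ and $\rho$. It gives $T_{\rho a}=0$, and the corresponding Einstein equation is $\partial_{\rho}(\rho^{4}\partial_{\rho}U^{a})=0$ (M\"{a}dler and Winicour, 2016). Thus $U^{a}=0$. If we write $W=1-2m/\rho-\Lambda\rho^{2}/3$, with $m=m(\rho,x^{a})$, then the density $\varepsilon=T(\ell,n)$ and the tangential pressure $p_{\perp}=T(e,e)$ are given by
\begin{equation}
8\pi\varepsilon=\frac{2\,\partial_{\rho}m}{\rho^{2}},\qquad 8\pi p_{\perp}=-\frac{\partial_{\rho}^{2}m}{\rho}.
\end{equation}
Angular derivatives of $m$ do not enter these components. By (\ref{wec}), $\varepsilon\geq 0$ and $\rho\,\partial_{\rho}\varepsilon=-2(\varepsilon+p_{\perp})\leq 0$. Since $\varepsilon$ vanishes on the horizon, it vanishes everywhere. So $m$ keeps its horizon value, $r/2-\Lambda r^{3}/6$, and the metric is that of Kottler, or of Schwarzschild if $\Lambda=0$.

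\subsection{New force bounds}

Since $\kappa>0$, inequality (\ref{main}) gives $0\leq\Lambda r^{2}<Y\leq 1$. The mass defined by (\ref{mass}) obeys
\begin{equation}
M=\kappa r^{2}+\frac{\Lambda r^{3}}{3}\leq\frac{r}{2}\left(Y-\frac{\Lambda r^{2}}{3}\right).  \label{mbound}
\end{equation}
We substitute this into (\ref{forces}), maximise over $\Lambda r^{2}$ at fixed $Y$, and restore $G$ and $c$, to obtain
\begin{align}
F&\leq\frac{c^{4}}{4G}\left(Y-\Lambda r^{2}\right)\left(Y-\frac{\Lambda r^{2}}{3}\right)\leq Y^{2}\,\frac{c^{4}}{4G},  \label{f1}\\
F_{\Lambda}&\leq\frac{c^{4}}{6G}\,\Lambda r^{2}\left(Y-\frac{\Lambda r^{2}}{3}\right)<Y^{2}\,\frac{c^{4}}{9G}.  \label{f2}
\end{align}
In the same way,
\begin{equation}
3M\sqrt{\Lambda}<Y^{3/2}\,\frac{c^{2}}{G}.  \label{f3}
\end{equation}
For the Kottler metrics, $Y=1$ and the first inequalities in (\ref{f1}) and (\ref{f2}) are equalities, so we recover the results of Barrow and Gibbons. The constants in (\ref{f2}) and (\ref{f3}) are approached in the Nariai limit and cannot be lowered. Any charge or angular momentum makes $Y<1$ and strengthens all three bounds. By section 3.2, $F=c^{4}/4G$ only for the Schwarzschild black hole.

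Had we defined the mass from the area alone, as $r/2-\Lambda r^{3}/6$, the number $1/9$ would follow from the known bound $\Lambda r^{2}\leq 1$ for stable horizons. The new information in (\ref{mbound}) is that the mass measured by the actual surface gravity never exceeds this value.

The limit (\ref{fmax}) survives if $M$ is replaced by the mass of Christodoulou and Ruffini (1971),
\begin{equation}
M_{CR}=\frac{r}{2}\sqrt{(1+q)^{2}+j^{2}}\geq M,
\end{equation}
which is the total mass of the Kerr-Newman black hole with the same $A$, $Q$ and $J$. To see this, note that (\ref{disc}) is an equality at $\nu=Y$, so that
\begin{equation}
(2-Y)^{2}-(1+q)^{2}=(1-q-Y)(3+q-Y)\geq j^{2}.
\end{equation}
Hence $M_{CR}\leq(2-Y)r/2$, and
\begin{equation}
M_{CR}\,\kappa\leq\frac{c^{4}}{4G}\,(2-Y)\left(Y-\Lambda r^{2}\right)\leq\frac{c^{4}}{4G},  \label{cr}
\end{equation}
with $c^{4}/4G$ again attained only by the Schwarzschild black hole. We cannot go further and use the total mass of an asymptotically flat spacetime. A heavy shell placed far enough from the black hole makes that mass as large as we please while hardly changing $\kappa$ (see the shell solution in Visser, 1992).

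\section{Conclusions}

We have shown that the force limits found in the Schwarzschild and Kottler metrics hold for all stationary black holes satisfying (i)-(iv), whatever their shape and whatever matter surrounds them, and that charge and rotation lower them by the factor $Y^{2}$. The limits come from the attractiveness of gravity: the rays from a cross-section of the horizon must reach the whole outer boundary, and matter and shear can only focus them on the way. For $\Lambda=0$ this proves Visser's conjecture for these spacetimes, in a stronger form, and identifies the case of equality. For $\Lambda>0$ it gives a sharp bound on the ratio of the temperatures of the two horizons. In higher dimensions the bound acquires a factor that depends on the curvature of the horizon, and for $N\geq 5$ no universal constant can replace it.

Our results concern forces at horizons, and do not limit the stresses inside material bodies. We have assumed smoothness at null infinity when $\Lambda=0$, and axial symmetry when the horizon rotates. Condition (\ref{large}) leaves out small cosmological horizons, such as those near the rotating Nariai limit. Finally, the small gap in (\ref{kerr}) leaves open whether the Kerr-Newman black hole is exactly the hottest one of given area, charge and angular momentum.

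\bigskip

\textbf{References}

Agostiniani V., Fogagnolo M., Mazzieri L., 2020, Invent. Math. 222, 1033

Andersson L., Mars M., Simon W., 2008, Adv. Theor. Math. Phys. 12, 853

Ashtekar A., Beetle C., Lewandowski J., 2002, Class. Quantum Grav. 19, 1195

Barrow J.D., 2020, arXiv:2005.06809

Barrow J.D., Dadhich N., 2020, arXiv:2006.07338

Barrow J.D., Gibbons G.W., 2014, arXiv:1408.1820

Borghini S., Fogagnolo M., 2023, arXiv:2307.14618

Borghini S., Mazzieri L., 2017, arXiv:1711.07024

Bryden E.T., Khuri M.A., 2016, arXiv:1611.10287

Christodoulou D., Ruffini R., 1971, Phys. Rev. D 4, 3552

Chru\'{s}ciel P.T., Delay E., Galloway G.J., Howard R., 2001, Ann. Henri Poincar\'{e} 2, 109

Dadhich N., 2022, arXiv:2201.10381

Emparan R., Reall H.S., 2008, Living Rev. Relativity 11, 6

Faraoni V., 2021, arXiv:2105.07929

Gabach Cl\'{e}ment M.E., Reiris M., Simon W., 2015, arXiv:1501.07243

Gibbons G.W., 2002, Found. Phys. 32, 1891

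Guha S., 2026, arXiv:2611.15405

Hayward S.A., 1998, gr-qc/9807003

Hayward S.A., Shiromizu T., Nakao K., 1994, Phys. Rev. D 49, 5080

Heintze E., Karcher H., 1978, Ann. Sci. \'{E}cole Norm. Sup. 11, 451

Hennig J., Cederbaum C., Ansorg M., 2010, Commun. Math. Phys. 293, 449

Hod S., 2026, arXiv:2607.23661

Jaramillo J.L., 2013, arXiv:1309.6593

Jowsey A., Visser M., 2021, Universe 7, 403

M\"{a}dler T., Winicour J., 2016, Scholarpedia 11, 33528

Mars M., 2012, Class. Quantum Grav. 29, 145019

O'Neill B., 1983, Semi-Riemannian Geometry, Academic Press, New York

Schiller C., 2003, physics/0309118

Simon W., 2012, Class. Quantum Grav. 29, 062001

Visser M., 1992, Phys. Rev. D 46, 2445

Wang X., 2023, Ann. Fac. Sci. Toulouse Math. 32, 173

Yang R.-Q., 2020, arXiv:2010.07756

\end{document}
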